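\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sn}{\operatorname{sn}}
\begin{document}

\title{Optimal chargers and sharp charging limits for Tavis-Cummings quantum batteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a battery of $N$ qubits charged by a harmonic oscillator that holds $K$ quanta on average. For $N=1$ a Fock state is known to give the largest charging power. We prove that it is the unique optimum for all but finitely many integer pairs $(N,K)$. Its power asymptotically saturates a speed limit that remains valid under excitation-preserving control. For $K=N\gg1$ we prove that the Fock state also maximizes the first peak of the stored energy. This peak falls $\sqrt N/2$ quanta short of full charge, against $\sqrt{N/2}$ for a coherent state, and is reached after a time proportional to $\ln N/\sqrt N$.
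\end{abstract}
\maketitle

\section{Introduction}

Quantum batteries are quantum systems used to store energy, and a central question about them is which resources make their charging fast and complete~\cite{Alicki,Ferraro,Review}. When the energy comes from another quantum system, the charger, one such resource is the state in which the charger is prepared.

Andolina \emph{et al.}~\cite{Andolina18} settled this problem for one qubit charged by an oscillator. At a fixed integer mean number $K$ of quanta, the Fock state maximizes both the stored energy and the power, and the charging time is proportional to $1/\sqrt K$. They expected the irrelevance of coherence and the power-law charging time to persist in more general models.

The natural test is the Tavis-Cummings battery of $N$ qubits~\cite{TC}, for which Ref.~\onlinecite{Andolina19} compared three charger states numerically. Lu \emph{et al.}~\cite{Lu} argued that Fock states are optimal, or superpositions of two adjacent ones if $K$ is not an integer. Their Jensen-type argument needs the slope of the stored energy to decrease with the photon number, a property they infer from plots for $N=10$. Yang \emph{et al.}~\cite{Yang} solved the limits $K\gg N$ and $K\ll N$, and found numerically that the transfer becomes nearly complete for $K=N\gg1$. Fock chargers have also been studied for their charging precision~\cite{Rinaldi}. Recent speed limits rest on the largest hopping amplitude of a central-spin battery~\cite{Yang26}, or are proved for the Dicke battery with a classical, undepleted field~\cite{Jad}.

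In this Article we treat the fully quantum Tavis-Cummings battery and allow every state of the charger. The main results are the following: i) an elliptic integral bounds the charging time for all $N$ and $K$, even with time-dependent control, and the bound is asymptotically sharp; ii) once either $N$ or $K$ exceeds an absolute constant, the Fock state is the exact and unique maximizer of the power; iii) for $K=N+O(\sqrt N)$ and large $N$ it is also the exact and unique maximizer of the first energy peak, whose height and time we determine. To our knowledge, ii) and iii) are the first proofs of the optimality proposed in Ref.~\onlinecite{Lu} for a many-qubit battery. The size thresholds are not computed, so finitely many integer pairs $(N,K)$ remain undecided in ii).

Section~\ref{sec:general} introduces the model and proves i) and ii). Section~\ref{sec:matched} proves iii), together with a bound valid at all times. Conclusions are drawn in Sect.~\ref{sec:concl}, and two estimates are derived in Appendices~\ref{app:A} and~\ref{app:B}.

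\section{Energy transfer between an oscillator and $N$ qubits}
\label{sec:general}

The charger A and the battery B are described by ($\hbar=1$)
\begin{equation}\label{model}
{\cal H}_{\rm A}=\omega_0a^\dagger a,\qquad {\cal H}_{\rm B}=\omega_0 m,\qquad {\cal H}_1=g\,(aS_++a^\dagger S_-),
\end{equation}
where $S_\pm=\sum_{j=1}^N\sigma_\pm^{(j)}$ and $m=\sum_j\sigma_+^{(j)}\sigma_-^{(j)}$. The battery starts in its ground state, and the coupling acts for a time $\tau$. Since ${\cal H}_1$ commutes with ${\cal H}_{\rm A}+{\cal H}_{\rm B}$, switching it costs no work. We set $t=g\tau$ and $f(t)=\langle m(t)\rangle$. The stored energy and the maximum power are then
\begin{equation}
E_{\rm s}=\omega_0f(t),\qquad \tilde P_{\rm s}=g\omega_0\sup_{t>0}f(t)/t .
\end{equation}

The total number of excitations is conserved and commutes with $m$. Hence only the photon distribution $p_n$ of the charger matters:
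\begin{equation}\label{mix}
f(t)=\sum_np_nf_n(t),\qquad \sum_n np_n=K>0,
\end{equation}
where $f_n$ refers to the Fock state $|n\rangle$. With $\mu_-=\min(N,K)$ and $\mu_+=\max(N,K)$, we have $f\le\mu_-$. Let $k=\lfloor K\rfloor$. We call a state of mean $K$ \emph{Fock-like} if $p_n$ is supported on $\{k,k+1\}$, and write $f_*$ for its charge. For integer $K$ the only such state is $|K\rangle$.

Starting from $n$ photons, the system stays in the chain of states with $m$ symmetric qubit excitations and $n-m$ photons, $0\le m\le\min(n,N)$. There it evolves under $H={\cal H}_1/g=B+B^\dagger$, where
\begin{equation}
B=\sum_mb_m|m+1\rangle\langle m|,\qquad b_m^2=(m+1)(N-m)(n-m).
\end{equation}
The current is $V=i[H,m]=i(B^\dagger-B)$. From $i[H,V]=2[B^\dagger,B]=2(b_m^2-b_{m-1}^2)$ we obtain the first of two exact operator identities,
\begin{align}
\ddot m&=2nN-(4n+4N+2)\,m+6m^2,\label{heis}\\
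H^2+V^2&=2(b_m^2+b_{m-1}^2).\label{energy}
\end{align}
In the mean-field limit, Eq.~(\ref{heis}) has a well-known solution in elliptic functions~\cite{BP,KM}, which reaches the charge $f$ at the time
\begin{equation}\label{T}
T(f;N,K)=\int_0^f\frac{d\mu}{2\sqrt{\mu(N-\mu)(K-\mu)}} .
\end{equation}

\subsection{A speed limit for every charger}

In this subsection only, we allow more general protocols. Qubit $j$ may have its own coupling $g_j(\tau)$, with $|g_j|\le g$. We may also add any time-dependent Hamiltonian that commutes with both $a^\dagger a$ and $m$, such as detunings, Kerr terms or exchange interactions between the qubits. \emph{For every such protocol and every charger state of mean $K$,}
\begin{equation}\label{QSL}
t\ \ge\ \max\big\{T(f(t);N,K+1),\ T(f(t);N+1,K)\big\}.
\end{equation}

To prove this, note that Eq.~(\ref{mix}) still holds. In the sector with $n$ excitations, let $\phi_m$ be the norm of the component of the state with $m$ excited qubits. The block of $\sum_j(g_j/g)a\sigma^{(j)}_+$ that takes $m$ to $m+1$ is dominated entrywise by that of $aS_+$, whose norm is $b_m$. The added Hamiltonian does not contribute to $\dot f_n$. The Cauchy-Schwarz and Jensen inequalities therefore give
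\begin{equation}
|\dot f_n|\le2\sum_mb_m\phi_m\phi_{m+1}\le2\sqrt{\langle N-m\rangle\,\langle m(n+1-m)\rangle}\le2\sqrt{f_n(N-f_n)(n+1-f_n)} .
\end{equation}
We average over $p_n$, use the Cauchy-Schwarz inequality again, and note that $\sum_np_nf_n(N-f_n)\le f(N-f)$. The result is $|\dot f|\le2\sqrt{f(N-f)(K+1-f)}$, which integrates to the first bound in Eq.~(\ref{QSL}). Exchanging $n$ and $N$ in the splitting of $b_m$ gives $|\dot f_n|\le 2\sqrt{f_n(N+1-f_n)(n-f_n)}$, and the same steps give the second bound.

Inverting the integral~(\ref{T}) in terms of the Jacobi function $\sn(s|\kappa)$ of parameter $\kappa$, we find
\begin{equation}\label{Pbound}
\tilde P_{\rm s}\le g\omega_0\,\mu_-\sqrt{\mu_++1}\;Y\Big(\frac{\mu_-}{\mu_++1}\Big),\qquad Y(\kappa)=\max_{s>0}\frac{\sn^2(s|\kappa)}{s}.
\end{equation}
Here $Y(0)\approx0.72$ is the single-qubit constant of Ref.~\onlinecite{Andolina18}, and $Y(1)\approx0.58$.

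\subsection{Optimality of the Fock state at fixed time}

We return to the model~(\ref{model}). For $0<\varepsilon<1$, let $t_\varepsilon=T((1-\varepsilon)\mu_-;N,K)$ be the mean-field time needed to transfer a fraction $1-\varepsilon$ of the largest possible charge. \emph{There are constants $M_\varepsilon,c_\varepsilon>0$, depending only on $\varepsilon$, such that for $\max(N,K)\ge M_\varepsilon$, every charger state of mean $K$, and every $0<t\le t_\varepsilon$,}
\begin{equation}\label{main}
f_*(t)-f(t)\ \ge\ c_\varepsilon N\sum_np_n\min\big\{t^4(n-k)(n-k-1),\ t^2|n-k|\big\}.
\end{equation}
The right-hand side is strictly positive unless the state is Fock-like.

Closeness to the mean-field curve is not enough to prove Eq.~(\ref{main}), because the gain from moving weight to $n=k\pm1$ is a second difference of $f_n$. We first show that the mean-field charge is strictly concave in the photon number, and then that the quantum second differences inherit this property.

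For $x,y\ge0$, define $G(x,y)=\bar q(1)$, where
\begin{equation}\label{mf}
\bar q''=2x-4(x+y)\bar q+6y\bar q^2,\qquad \bar q(0)=\bar q'(0)=0 .
\end{equation}
The first integral is $\bar q'^2=4\bar q(1-\bar q)(x-y\bar q)$. Thus $\bar q$ stays in $[0,1]$, and $G$ is smooth on the closed quadrant. The mean-field charge is $NG(Kt^2,Nt^2)$. For $0\le q<1$ and $r>y$, let
\begin{equation}
\Phi(q,r,y)=\int_0^1\frac{d\chi}{\sqrt{(1-q\chi^2)(r-y\chi^2)}} .
\end{equation}
The substitution $\mu=Nq\chi^2$ shows that $T(Nq;N,K)=t\,\Phi(q,Kt^2/q,Nt^2)$.

The integrand of $\Phi$ is the exponential of a convex function of $(q,r)$. So $\Phi$ is jointly convex in $(q,r)$, increasing in $q$, and decreasing in $r$. At fixed $y$, the function
\begin{equation}
r(q)=\inf\{r>y:\ \Phi(q,r,y)\le1\}\ \ge 1
\end{equation}
is therefore convex and nondecreasing, and $x(q)=q\,r(q)$ is convex and strictly increasing. Let $\hat G(x,y)$ be the inverse of $x(q)$, continued by the value $1$ beyond its range. This function is \emph{concave in $x$ on $[0,\infty)$}. In terms of it, the first bound in Eq.~(\ref{QSL}) reads
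\begin{equation}\label{env}
F_n\equiv f_n(t)/N\le\hat G\big((n+1)t^2,y\big),\qquad y=Nt^2,\quad n\ge0.
\end{equation}

Where $r(q)>y$ we have $\Phi=1$. The solution of Eq.~(\ref{mf}) is then still in its first rise, so $\hat G=G$. Moreover $r'=-\Phi_q/\Phi_r>0$, hence $x''=2r'+qr''>0$ and $G_{xx}=-x''/x'^3<0$.

For $t\le t_\varepsilon$, the point $(x_0,y)=(Kt^2,Nt^2)$ belongs to the compact set
\begin{equation}
{\cal D}_\varepsilon=\big\{(qJ^2,\kappa J^2):\ 0\le q,\kappa\le1-\varepsilon\big\},\qquad J=\Phi(q,1,\kappa).
\end{equation}
Indeed, $q$ and $\kappa$ are the mean-field charge divided by $N$ and by $K$. On this set $r=J^2>y$. By the implicit function theorem and compactness, there are $\eta,\gamma>0$, depending only on $\varepsilon$, such that
\begin{equation}\label{curv}
\hat G(x,y)=G(x,y),\quad G_{xx}(x,y)\le-\gamma\qquad\text{for }x\ge0,\ |x-x_0|\le2\eta .
\end{equation}
Since ${\cal D}_\varepsilon$ is bounded, $t^2=O(1/\mu_+)$. Thus $t$ is uniformly small when $\mu_+$ is large.

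Write $\Delta F_n=F_{n+1}-F_n$ and $x_n=nt^2$. Appendix~\ref{app:A} shows that for every $R$ there is a constant $C$ such that, whenever $x_n,y\le R$ and $0<t\le1$,
\begin{equation}\label{diff}
|F_n-G|\le Ct\,x_n,\qquad |t^{-2}\Delta F_n-G_x|\le Ct,\qquad |t^{-4}\Delta^2F_n-G_{xx}|\le Ct^{2/3}.
\end{equation}
Here $G$ and its derivatives are evaluated at $(x_n,y)$. No lower bound on $n$ or $N$ separately is needed.

Now consider the line $\ell_n=F_k+(n-k)\Delta F_k$, with $t$ small. If $|n-k|t^2\le\eta$, Eqs.~(\ref{curv}) and~(\ref{diff}) show that all the intervening second differences are at most $-\gamma t^4/2$. Summing them twice gives
\begin{equation}\label{near}
\ell_n-F_n\ge\tfrac{\gamma}{4}\,t^4(n-k)(n-k-1).
\end{equation}
If $|n-k|t^2>\eta$, put $x=(n+1)t^2$, so that $|x-x_0|\ge|n-k|t^2/2\ge\eta/2$. The concavity of $\hat G$ and Eq.~(\ref{curv}) imply
\begin{equation}
\hat G(x,y)\le G(x_0,y)+G_x(x_0,y)(x-x_0)-\tfrac{\gamma\eta}{4}|x-x_0| .
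\end{equation}
By Eq.~(\ref{diff}), the first two terms on the right differ from $\ell_n$ by $O(t)\,|n-k|t^2$. Together with Eq.~(\ref{env}), this yields
\begin{equation}\label{far}
\ell_n-F_n\ge\tfrac{\gamma\eta}{16}\,t^2|n-k| .
\end{equation}
Finally, $N\sum_np_n\ell_n=f_*(t)$ for every distribution of mean $K$. Averaging Eqs.~(\ref{near}) and~(\ref{far}) proves Eq.~(\ref{main}).

\subsection{Optimality of the Fock state for the charging power}

It remains to exclude a better power at later times. On ${\cal D}_\varepsilon$ the ratio $G/x=J^{-2}$ is bounded below. Equation~(\ref{diff}), with linear interpolation between $k$ and $k+1$, then gives
\begin{equation}\label{rel}
f_*(t)=[1+O(t)]\,NG(Kt^2,Nt^2),\qquad t\le t_\varepsilon .
\end{equation}
Let $t'=t_{1/4}$ and $t''=t_{1/100}$. The factor $(\mu_+-\mu)^{-1/2}$ in Eq.~(\ref{T}) increases with $\mu$, so dropping it can only lower the ratio $t''/t'$. Hence
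\begin{equation}
\frac{t''}{t'}\ge\frac{\arcsin\sqrt{0.99}}{\pi/3}>1.4 .
\end{equation}
For $t\ge t''$, any charger has $f(t)/t\le\mu_-/t''<0.72\,\mu_-/t'$. By Eq.~(\ref{rel}), however, $f_*(t')/t'=[0.75+o(1)]\,\mu_-/t'$. Only times $t\le t''$ can therefore compete, and for these Eq.~(\ref{main}) applies. The supremum of $f/t$ over $(0,t'']$ is attained, because $f\le NKt^2$ by the bound on $\dot f$ or directly by $|\dot f_n|\le2\sqrt{nNf_n}$. We conclude the following.

\emph{There is an absolute constant $M$ such that, if $\max(N,K)\ge M$, the Fock-like states are exactly the maximizers of $\tilde P_{\rm s}$ among all charger states of mean $K$. Uniformly as $\mu_+\to\infty$, their power is}
\begin{equation}\label{Pstar}
\tilde P_{\rm s}=[1+o(1)]\,g\omega_0\,\mu_-\sqrt{\mu_+}\;Y(\mu_-/\mu_+).
\end{equation}
The last formula follows from Eq.~(\ref{rel}).

This extends the power optimality of Ref.~\onlinecite{Andolina18} from $N=1$ to all but finitely many integer pairs $(N,K)$. Comparing Eqs.~(\ref{Pbound}) and~(\ref{Pstar}) shows that the controls allowed in Eq.~(\ref{QSL}) cannot improve the power at leading order. Equations~(\ref{main}) and~(\ref{rel}) also show that, for large $\mu_+$, Fock-like states are strictly the first to reach any positive charge up to $(1-2\varepsilon)\mu_-$.

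\section{Energy transfer in the matched case}
\label{sec:matched}

We now let the charger hold about as much energy as the battery can store,
\begin{equation}
K=N+\delta\sqrt N,\qquad|\delta|\le A,
\end{equation}
with $A$ fixed and $N\to\infty$. This includes the case $K=N$ studied numerically in Refs.~\onlinecite{Andolina19,Yang}. For $K=N$ the mean-field charge tends to $N$ without turning back, so fluctuations set both the height and the time of the peak. Logarithmic time scales near this unstable point are known for the decay of an inverted ensemble~\cite{Keeling,Babelon}. Here the system starts far from the point and approaches it.

In the sector with $n$ excitations, define
\begin{equation}
d=n-N,\qquad\Lambda=\tfrac12(n+N)+1,\qquad X=\Lambda-\tfrac12-m,
\end{equation}
and let $X_n(t)$ be the expectation value of $X$. Then
\begin{equation}\label{deficit}
N-f(t)=\sum_np_nX_n(t)-\tfrac12(\delta\sqrt N+1),\qquad \tfrac12(|d|+1)\le X<\Lambda .
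\end{equation}
Equations~(\ref{heis}) and~(\ref{energy}) become
\begin{equation}\label{Xeq}
\ddot X=4\Lambda X-6X^2+\tfrac12(d^2-1),\qquad H^2+V^2=(4X^2+1-d^2)(\Lambda-X)-2X .
\end{equation}
We write $L=\ln N$ and $\sigma=\sqrt N\,t$.

\subsection{The first energy peak}

Fix $\theta\in(1/4,1/2)$, and let $\bar f$ be the maximum of $f$ in the window $\sigma\le\theta L$, attained at a time $\bar\tau$. As will be seen, this window covers the first rise and the onset of discharge. \emph{For $N\ge N_0(A,\theta)$, the Fock-like states are exactly the maximizers of $\bar f$ among all charger states of mean $K$. Moreover,}
\begin{equation}\label{peak}
N-\bar f=\frac{\sqrt N}{2}\Big[\sqrt{1+v+\delta^2}-\delta+o(1)\Big],\qquad
\bar\tau=\frac{1}{4g\sqrt N}\Big[\ln\frac{256N}{1+v+\delta^2}+o(1)\Big],
\end{equation}
\emph{with $v=0$ for Fock-like states and $v=1$ for the coherent state.}

The proof rests on two estimates derived in Appendix~\ref{app:B}. First, uniformly in the window and for $|d|\le\sqrt NL$,
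\begin{equation}\label{Xn}
X_n(t)=[1+O(L^{-2})]\Big[N\sech^2\sigma+\frac{N+d^2}{64N}\,e^{2\sigma}\Big].
\end{equation}
Second, if $\sigma=L/4+O(1)$ and $|d|\le\sqrt NL/2$, the differences with respect to $n$ satisfy
\begin{equation}\label{Xdiff}
\Delta X_n=\frac{d\,e^{2\sigma}}{32N}+o(1),\qquad\Delta^2X_n=[1+o(1)]\frac{e^{2\sigma}}{32N}>0 .
\end{equation}

For $e^{2\sigma}\le N^{1/4}$, Eq.~(\ref{Xn}) gives $X_n\ge[1-o(1)]N^{3/4}$. For later times it can be written as
\begin{equation}\label{cosh}
X_n=[1+O(L^{-2})]\,Z(d)\cosh2(\sigma-\sigma_d),\qquad Z(d)=\tfrac12\sqrt{N+d^2},\qquad e^{4\sigma_d}=\frac{256N^2}{N+d^2}.
\end{equation}
Averaging Eq.~(\ref{Xn}) over a Fock-like or Poisson distribution replaces $d^2$ by $[\delta^2+v+o(1)]N$. The Poisson tail $|d|>\sqrt NL$ contributes less than any inverse power of $N$. Minimizing over $\sigma$ and using Eq.~(\ref{deficit}) gives Eq.~(\ref{peak}).

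We turn to optimality. For $|d|>\sqrt NL$ we have $X_n\ge|d|/2\ge Z(d)-\sqrt N/(4L)$. Combining this with the preceding estimates,
\begin{equation}\label{low}
X_n(t)-Z(d)\ge-o(\sqrt N)
\end{equation}
uniformly for all $n$ and all times in the window. Let $d_0=\delta\sqrt N$. Suppose that some state of mean $K$ stores, at a time $t$ in the window, at least the peak energy of the Fock-like states. By Eqs.~(\ref{deficit}) and~(\ref{peak}),
\begin{equation}
\sum_np_n\Big\{\big[X_n(t)-Z(d)\big]+\big[Z(d)-Z(d_0)-Z'(d_0)(d-d_0)\big]\Big\}\le o(\sqrt N).
\end{equation}
The first bracket obeys Eq.~(\ref{low}), and the second is nonnegative because $Z$ is convex. Hence both are $o(\sqrt N)$ for at least one $n$. The second bracket then forces $d=d_0+o(\sqrt N)$, and the first forces $\sigma=\sigma_{d_0}+o(1)$ by Eq.~(\ref{cosh}).

At such a time Eq.~(\ref{Xdiff}) applies. It shows that $X_n$ is strictly convex for $|d|\le\sqrt NL/2$. It also shows that the line through $X_k$ and $X_{k+1}$ has slope $\delta/(2\sqrt{1+\delta^2})+o(1)$, whose modulus stays below $1/2$ by a margin that depends only on $A$. Since $X_k=O(\sqrt N)$, this line lies below $|d|/2<X_n$ when $|d|>\sqrt NL/2$. It therefore lies strictly below $X_n$ for every $n\ne k,k+1$. It follows that $f(t)<f_*(t)$ unless the state is Fock-like, which proves the claim.

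For $K=N$, the best possible first peak stores a fraction
\begin{equation}
\bar f/N=1-\frac{1+o(1)}{2\sqrt N}
\end{equation}
of the capacity. This proves and quantifies the numerical observation of Ref.~\onlinecite{Yang}, where the fraction is reported to exceed $0.95$ for $N>100$. A coherent state leaves $\sqrt2$ times as much energy behind.

The time $\bar\tau$ is not a pure power of the charger energy, and control cannot remove the logarithm. With $\mu=\max(N,K+1)$, Eq.~(\ref{QSL}) implies $t\ge\mu^{-1/2}\operatorname{artanh}\sqrt{f/\mu}$. Reaching $f=N-O(\sqrt N)$ thus requires $t\ge[L/4-O(1)]/\sqrt N$, which matches Eq.~(\ref{peak}) including the leading constant.

\subsection{Beyond the first peak}

Later revivals cannot change the order of the missing energy. Let $\xi$ be a standard Gaussian variable. \emph{In the model~(\ref{model}), uniformly over all charger states of mean $K$ and all $t\ge0$,}
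\begin{equation}\label{alltime}
N-f(t)\ge\frac{\sqrt N}{2}\Big[\mathbb E\sqrt{\delta^2+\xi^2}-\delta-o(1)\Big].
\end{equation}

Since $X>0$ and $4X^2+1-d^2>0$, the second identity in Eq.~(\ref{Xeq}) implies $d^2+H^2/\Lambda\le4X^2+1\le(2X+1)^2$. The square root is operator monotone and $H$ is conserved, so
\begin{equation}
2X_n(t)+1\ge\langle0|\sqrt{d^2+H^2/\Lambda}\,|0\rangle ,
\end{equation}
where $|0\rangle$ is the first state of the chain.

For $|d|\le\sqrt NL$ and fixed $m$, we have $b_m^2/(N\Lambda)\to m+1$ uniformly. The moments of $H/\sqrt{N\Lambda}$ in $|0\rangle$ thus converge to those of an oscillator quadrature in the vacuum, which are the moments of $\xi$. Expectations of $1$-Lipschitz functions then converge uniformly, and we obtain $2X_n\ge\mathbb E\sqrt{d^2+N\xi^2}-o(\sqrt N)$. For $|d|>\sqrt NL$ the same bound follows from $2X_n\ge|d|$. The bound is convex in $d$, so Jensen's inequality and Eq.~(\ref{deficit}) give Eq.~(\ref{alltime}).

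For $K=N$, the missing charge optimized over all states and all times therefore lies between $[1/\sqrt{2\pi}-o(1)]\sqrt N$ and $[1/2+o(1)]\sqrt N$.

\section{Conclusions}
\label{sec:concl}

The optimality of the Fock charger, found in Ref.~\onlinecite{Andolina18} for one qubit, holds exactly for the power of the Tavis-Cummings battery whenever the battery or the charger is large enough. In the matched case it holds for the first energy peak as well. This confirms, for these figures of merit, that coherence in the charger brings no advantage. The expected power law for the time of maximum energy, on the other hand, acquires a logarithmic factor when $K\simeq N$.

Three questions remain open. The first is whether $M$ can be taken equal to $1$. The second is exact optimality for the peak energy outside the matched case, where Eq.~(\ref{main}) stops short of the peak. The third is the sharp constant in the all-time bound~(\ref{alltime}).

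\appendix

\section{Details on the derivation of Eq.~(\ref{diff})}
\label{app:A}

Throughout this Appendix, $0<t\le1$, $y=Nt^2\le R$, and constants depend only on $R$ and on the number of differences taken. We bound the differences of $F_n$ by commutator estimates, in the spirit of rigorous treatments of the classical limit~\cite{Hepp}. We then combine these bounds with convergence to $G$.

\emph{Bounds on commutators.} For $0\le u\le1$, consider the Heisenberg operators $\alpha=t\,a(ut)$, $s_\pm=S_\pm(ut)/N$ and $q=m(ut)/N$, evolved with $H$. Their derivatives with respect to $u$ are
\begin{gather}
\alpha'=-iys_-,\qquad(\alpha^\dagger)'=iys_+,\qquad q'=i(\alpha^\dagger s_--s_+\alpha),\nonumber\\
s_-'=i\alpha(2q-1),\qquad s_+'=-i\alpha^\dagger(2q-1).\label{MB}
\end{gather}
In each product, the right factor does not raise the total number of excitations. Let $\|\cdot\|_\nu$ be the operator norm on states with at most $\nu$ excitations. For $\nu t^2\le R$, the five operators are bounded in this norm by $\sqrt{R+1}$.

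Define the derivations $\partial_1O=[a,O]/t$ and $\partial_2O=[O,a^\dagger]/t$, with $a$ taken at time zero. We claim that any product $\partial^I$ of $j$ such derivations, applied to any of the five operators, is bounded in $\|\cdot\|_\nu$ by a constant $C(j,R)$.

We argue by induction on $j\ge1$, for all $R$ at once. At $u=0$, each $\partial^IO$ equals $0$ or $1$. Apply $\partial^I$ to Eq.~(\ref{MB}). A product $O_1O_2$ gives two terms of top order, which satisfy
\begin{equation}
\|(\partial^IO_1)O_2\|_\nu\le\|\partial^IO_1\|_\nu\|O_2\|_\nu,\qquad\|O_1\partial^IO_2\|_\nu\le\|O_1\|_{\nu+j}\|\partial^IO_2\|_\nu .
\end{equation}
The remaining terms contain only lower derivatives, on states with at most $\nu+j$ excitations. They are bounded by the induction hypothesis with $R+j$ in place of $R$. Gr\"onwall's inequality for the sum of the five norms proves the claim.

\emph{Bounds on differences.} Let $O_n$ be the expectation of $O$ with $n$ photons and an empty battery. Expanding the double commutator gives $(\partial_1\partial_2O)_n=t^{-2}(DO)_n$, where
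\begin{equation}
(DO)_n=(n+1)O_{n+1}-(2n+1)O_n+nO_{n-1}.
\end{equation}
Taking $O=q(1)$ and iterating, we get $|(D^jF)_n|\le Ct^{2j}$ for $nt^2\le R$.

Define $(D_jh)_n=(n+j)h_n-nh_{n-1}$. Then $D=D_1\Delta$ and $\Delta D_j=D_{j+1}\Delta$, so that $\Delta^{j-1}D=D_j\Delta^j$. Induction on $n$ shows that $\max_{n\le\nu}|h_n|\le\max_{n\le\nu}|(D_jh)_n|$. Using this $j$ times,
\begin{equation}\label{dj}
\max_{nt^2\le R}|\Delta^jF_n|\le\max_{nt^2\le R}|(D^jF)_n|\le Ct^{2j}.
\end{equation}

\emph{Convergence to the mean field.} Fix $x=nt^2\le R$. Equation~(\ref{heis}) reads $q''=2x-(4x+4y+2t^2)q+6yq^2$. With $\bar q$ from Eq.~(\ref{mf}), the vector $\varphi=(q-\bar q)|0\rangle$ obeys
\begin{equation}
\varphi''=[6y(q+\bar q)-4(x+y)]\varphi-2t^2q|0\rangle,\qquad\varphi(0)=0,\quad\|\varphi'(0)\|=\sqrt{x/N}.
\end{equation}
Since $\|q\|\le1$, Gr\"onwall's inequality gives $\|\varphi\|\le C(N^{-1/2}+t^2)$, and hence $y\|\varphi\|^2\le Ct^2$. The scalar $h=\langle q\rangle-\bar q$ has zero initial data and satisfies
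\begin{equation}
h''=[12y\bar q-4(x+y)]h+6y\|\varphi\|^2-2t^2\langle q\rangle .
\end{equation}
Therefore $h_n\equiv F_n-G(x_n,y)=O(t^2)$.

\emph{Interpolation.} The last step is a discrete Landau-Kolmogorov argument. We use the above bounds with a larger $R$. By Eq.~(\ref{dj}) and the smoothness of $G$, we have $\Delta^2h_n=O(t^4)$ and $\Delta^3h_n=O(t^6)$. For an integer step $l$ with $lt^2\le2$, it follows that
\begin{equation}
h_{n+l}-h_n=l\,\Delta h_n+O(l^2t^4),\qquad h_{n+2l}-2h_{n+l}+h_n=l^2\Delta^2h_n+O(l^3t^6).
\end{equation}
Both left-hand sides are $O(t^2)$. Choosing $l=\lceil t^{-1}\rceil$ in the first relation gives $\Delta h_n=O(t^3)$. Choosing $l=\lceil t^{-4/3}\rceil$ in the second gives $\Delta^2h_n=O(t^{14/3})$. Since $h_0=0$, we also have $|h_n|\le Cnt^3=Ct\,x_n$. Expanding the differences of $G$ in Taylor series yields Eq.~(\ref{diff}).

\section{Details on the derivation of Eqs.~(\ref{Xn}) and~(\ref{Xdiff})}
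\label{app:B}

Let $|d|\le\sqrt NL$ and $\sigma\le\theta L$. Put $\zeta=L/\sqrt N$, $s=\sqrt\Lambda\,t$ and $z=X(t)/\Lambda$. Then $\Lambda=N[1+O(\zeta)]$ and $s=\sigma+O(\zeta L)$. Equation~(\ref{Xeq}) becomes
\begin{equation}\label{z}
z''=4z-6z^2+\beta,\qquad z(0)=1-\frac{m+1/2}{\Lambda},\qquad z'(0)=-\frac{V}{\Lambda^{3/2}},
\end{equation}
with $\beta=(d^2-1)/(2\Lambda^2)$. From now on, $m$ denotes the operator at time zero.

The initial data are close to those of the scalar solution $\sech^2s$ only at small $m$. We therefore solve the same operator equation with truncated data, and show afterwards that the truncation is harmless.

\emph{The truncated solution.} Let $\tilde z$ solve Eq.~(\ref{z}) on the span of $|0\rangle,\dots,|m_*\rangle$, where $m_*=\lfloor L^2\rfloor$, with both initial operators compressed to this subspace. We use the norm $\|O\|_*=\|e^mOe^{-m}\|$, an exponential weight of Combes-Thomas type~\cite{CT}. It is submultiplicative and bounds $|\langle0|O|0\rangle|$.

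Set $w=\tilde z-\sech^2s$, $W_0=w(0)$ and $W_1=w'(0)$. Since $W_0$ is diagonal and $W_1$ is tridiagonal,
\begin{equation}
\|W_1\|_*=O(\zeta),\qquad\|W_0\|_*+|\beta|=O(\zeta^2).
\end{equation}
The equation for $w$ is ${\cal L}w=\beta-6w^2$, with ${\cal L}=\partial_s^2-4+12\sech^2s$. The solutions of ${\cal L}u=0$ with initial data $(0,1)$ and $(1,0)$ are
\begin{equation}
u_1=\sech^2s\,\tanh s,\qquad u_2=\tfrac{15}{8}(\sech^2s-su_1)-\tfrac58-\tfrac14\cosh^2s .
\end{equation}
They obey $u_1=O(e^{-2s})$ and $u_2=-e^{2s}/16+O(1)$. The Green function $u_1(s)u_2(s')-u_2(s)u_1(s')$ is therefore $O(e^{2(s-s')})$ for $s\ge s'\ge0$.

Write $w=W_1u_1+w_2+w_3$, where
\begin{equation}
w_2=\big(W_0+\tfrac14W_1^2\big)u_2+\tfrac18W_1^2\,(\sech^2s)''+\tfrac{\beta}{10}(\cosh^2s-u_2).
\end{equation}
Using ${\cal L}\cosh^2s=10$ and ${\cal L}(\sech^2s)''=-48u_1^2$, one finds that $w_3$ has zero initial data and satisfies ${\cal L}w_3=-6(w^2-W_1^2u_1^2)$.

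We have $\|w_2\|_*=O(\zeta^2e^{2s})$. As long as $\|w_3\|_*\le\zeta^2e^{2s}$, the source term is $O(\zeta^3+\zeta^4e^{4s})$, and the Green function gives
\begin{equation}\label{w3}
\|w_3\|_*\le C(\zeta^3e^{2s}+\zeta^4e^{4s}).
\end{equation}
In the window, $\zeta^2e^{2s}=O(L^2N^{2\theta-1})\to0$. So Eq.~(\ref{w3}) improves on the assumed bound, and by continuity it holds throughout the window. In particular, $\tilde z$ exists there and $\|\tilde z\|_*\le2$.

In the state $|0\rangle$ we have $\langle W_1\rangle=0$, $\langle W_0\rangle=-1/(2\Lambda)$ and $\langle W_1^2\rangle=nN/\Lambda^3=[1+O(\zeta^2)]/\Lambda$. Hence
\begin{equation}
\Lambda\langle w_2\rangle=\tfrac1{64}\big[1+d^2/\Lambda+O(\zeta^2)\big]e^{2s}+O(L^2).
\end{equation}
Replacing $\Lambda$ by $N$ and $s$ by $\sigma$, we obtain for $\tilde X=\Lambda\langle0|\tilde z|0\rangle$
\begin{equation}\label{Xt}
\tilde X=N\sech^2\sigma+\frac{N+d^2}{64N}e^{2\sigma}+O\Big(L^2+L^2\sqrt Ne^{-2\sigma}+\frac{L^4e^{2\sigma}}{\sqrt N}+\frac{L^4e^{4\sigma}}{N}\Big).
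\end{equation}
Relative to the explicit terms, the remainder is $O(L^4N^{2\theta-1})=O(L^{-2})$. For $\sigma=L/4+O(1)$ it is $O(L^4)$ in absolute terms.

\emph{Removing the truncation.} Let $\iota$ be the inclusion of the truncated subspace in the full chain, and put $\Theta=(z\iota-\iota\tilde z)e^{-m}$. Subtracting the two equations gives
\begin{equation}
\Theta''=4\Theta-6z\Theta-6\Theta\,(e^m\tilde ze^{-m}).
\end{equation}
The exact solution satisfies $\|z\|\le1$ by Eq.~(\ref{deficit}), so $\|\Theta''\|\le22\|\Theta\|$. Moreover $\Theta(0)=0$. The only nonzero entry of $\Theta'(0)$ connects $m_*$ to $m_*+1$, so $\|\Theta'(0)\|\le e^{-m_*}$. It follows that $\|\Theta\|\le e^{5s-m_*}$ and
\begin{equation}\label{trunc}
|X_n(t)-\tilde X|\le\Lambda\,e^{5s-m_*},
\end{equation}
which is smaller than any inverse power of $N$. Together with Eq.~(\ref{Xt}), this proves Eq.~(\ref{Xn}).

\emph{Differences in $n$.} The truncated problem has a dimension that does not depend on $d$, and its data are analytic in the complex disc $|d|\le\sqrt NL$. For complex $d$ and real $t$, the variable $s$ moves along a ray with ${\rm Im}\,s=O(\zeta L)$. The bounds on $u_1$, $u_2$ and the Green function remain valid on this ray, with exponentials replaced by their moduli. Thus $\tilde X$ is analytic in $d$, and Eq.~(\ref{Xt}) holds on the whole disc.

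For $\sigma=L/4+O(1)$ the remainder is $O(L^4)$ on the disc. By Cauchy's estimates, its first and second derivatives for $|d|\le\sqrt NL/2+2$ are $O(L^3/\sqrt N)$ and $O(L^2/N)$. The latter is negligible compared with $e^{2\sigma}/(32N)$, which is of order $N^{-1/2}$. Taking differences in Eq.~(\ref{Xt}) and using Eq.~(\ref{trunc}) gives Eq.~(\ref{Xdiff}).

\begin{thebibliography}{99}
\bibitem{Alicki} R. Alicki and M. Fannes, Phys. Rev. E {\bf 87}, 042123 (2013).
\bibitem{Ferraro} D. Ferraro, M. Campisi, G. M. Andolina, V. Pellegrini, and M. Polini, Phys. Rev. Lett. {\bf 120}, 117702 (2018).
\bibitem{Review} F. Campaioli, S. Gherardini, J. Q. Quach, M. Polini, and G. M. Andolina, Rev. Mod. Phys. {\bf 96}, 031001 (2024).
\bibitem{Andolina18} G. M. Andolina, D. Farina, A. Mari, V. Pellegrini, V. Giovannetti, and M. Polini, Phys. Rev. B {\bf 98}, 205423 (2018); arXiv:1807.04031.
\bibitem{TC} M. Tavis and F. W. Cummings, Phys. Rev. {\bf 170}, 379 (1968).
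\bibitem{Andolina19} G. M. Andolina, M. Keck, A. Mari, M. Campisi, V. Giovannetti, and M. Polini, Phys. Rev. Lett. {\bf 122}, 047702 (2019).
\bibitem{Lu} W. Lu, J. Chen, L.-M. Kuang, and X. Wang, Phys. Rev. A {\bf 104}, 043706 (2021); arXiv:2107.05248.
\bibitem{Yang} H.-Y. Yang, H.-L. Shi, Q.-K. Wan, K. Zhang, X.-H. Wang, and W.-L. Yang, arXiv:2312.13444.
\bibitem{Rinaldi} D. Rinaldi, R. Filip, D. Gerace, and G. Guarnieri, arXiv:2412.15339 and arXiv:2601.12183.
\bibitem{Yang26} H.-Y. Yang, K. Zhang, X.-H. Wang, and H.-L. Shi, arXiv:2606.11557.
\bibitem{Jad} A. Jad and A. El Allati, arXiv:2603.10415.
\bibitem{BP} R. Bonifacio and G. Preparata, Phys. Rev. A {\bf 2}, 336 (1970).
\bibitem{KM} S. Kumar and C. L. Mehta, Phys. Rev. A {\bf 21}, 1573 (1980).
\bibitem{Keeling} J. Keeling, Phys. Rev. A {\bf 79}, 053825 (2009); arXiv:0901.4245.
\bibitem{Babelon} O. Babelon, L. Cantini, and B. Dou\c{c}ot, J. Stat. Mech. (2009) P07011.
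\bibitem{Hepp} K. Hepp, Commun. Math. Phys. {\bf 35}, 265 (1974).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\end{thebibliography}

\end{document}
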